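\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\mf}{\mathfrak}
\newcommand{\mc}{\mathcal}
\newcommand{\wh}{\widehat}
\newcommand{\ov}{\overline}
\newcommand{\bas}{\mathrm{bas}}
\newcommand{\der}{\mathrm{der}}
\newcommand{\rat}{\mathrm{rat}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\LLC}{\mathrm{LLC}}
\DeclareMathOperator{\Irr}{Irr}
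\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}

\title[A short proof of the $B(G)$-parametrization]{A short proof of the $B(G)$-parametrization of the local Langlands correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bertoloni Meli and Oi showed that the local Langlands correspondence for the basic elements of the Kottwitz set extends to the whole Kottwitz set, with packets indexed by the irreducible algebraic representations of the centralizer $S_\phi$ of the $L$-parameter. We give a short proof of their theorem, uniform in the local field. We regard Newton points as elements of the Lie algebra of $S_\phi$. The theorem then becomes the orbit method for $S_\phi$, which we deduce from the connected case by counting multiplicities.
\end{abstract}

\maketitle

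\tableofcontents

\section{Introduction}

Let $F$ be a local field and $G$ a quasi-split connected reductive $F$-group. A \emph{local Langlands correspondence (LLC)} sorts the set $\Pi(G)$ of irreducible admissible representations of $G(F)$ into finite packets $\Pi_\phi(G)$, one for each class $\phi\in\Phi(G)$ of $L$-parameters. The members of a packet should be labelled by representations of the centralizer $S_\phi$ of $\phi$ in $\wh G$.

Following Vogan \cite{Vog93}, one labels the packets of a whole family of twists of $G$ at once. One such family is given by the Kottwitz set $B(G)$. Each $b\in B(G)$ defines an inner form $G_b$ of a Levi subgroup of $G$, and this Levi subgroup is $G$ exactly when $b$ is basic. A conjecture of Kottwitz \cite[Conjecture F]{Kal16} labels the packets for basic $b$ by the irreducible representations of a quotient $S_\phi^\natural$ of $S_\phi$. The categorical conjecture of Fargues and Scholze \cite[Remark I.10.3]{FS} suggests that the non-basic $b$ account for the remaining irreducible representations of $S_\phi$. Bertoloni Meli and Oi showed that this follows from the basic case.

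\begin{theorem}[\cite{BMO}; see Theorem \ref{thm: main}]\label{thm: intro}
Fix a Whittaker datum $\mf w$ of $G$, and assume the $B(L)_\bas$-form of the LLC for every standard Levi subgroup $L\subset G$, including $G$. Then there is a natural LLC for the groups $G_b$, $b\in B(G)$, and for each $\phi\in\Phi(G)$ a bijection
\[
\iota_{\mf w}\colon \coprod_{b\in B(G)}\Pi_\phi(G_b)\longrightarrow \Irr(S_\phi)
\]
onto the set of irreducible algebraic representations of $S_\phi$.
\end{theorem}

Our purpose is to give a simpler proof. We use a trace form to view each Newton point $\nu$ as an element of $\Lie\wh G$. Its stabilizer in ${}^LG$ is the $L$-group of the Levi subgroup $L_\nu=Z_G(\nu)$. So a parameter $\phi$ factors through ${}^LL_\nu$ exactly when $\nu$ lies in $\Lie S_\phi$. This lets us match both sides of Theorem \ref{thm: intro} with the $S_\phi$-conjugacy classes of pairs
\[
(x,\tau),\qquad x\in\Lie S_\phi \text{ rational},\quad \tau\in\Irr(Z_{S_\phi}(x)),\quad d\tau=(x,-)\cdot\mathrm{id}.
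\]
For the left side, $x$ records the Newton point together with the parameter of $L_\nu$ (Lemma \ref{lem: parameters}), and the condition on $d\tau$ is the relation between the Newton and Kottwitz maps (Lemma \ref{lem: newton}). For the right side, $x$ is an extremal weight and $\tau$ is its weight space (Proposition \ref{prop: orbit}). Irreducibility of that weight space, injectivity and surjectivity all come from the single identity \eqref{eqn: count}.

The only earlier proof that we know is that of \cite{BMO}. It chooses a minimal Levi subgroup through which $\phi$ factors, compares the Weyl group of $S_\phi$ with the relative Weyl group of $G$, and computes stabilizers in component groups. It then applies the classification of Achar, Hardesty and Riche \cite{AHR}, in terms of twisted group algebras, to build a map in each direction. Independence of five choices, injectivity and compatibility with central characters are checked separately. The argument below needs no minimal Levi subgroup, relative Weyl group or twisted group algebra, and it quotes no classification for disconnected groups. Besides the standard facts about $B(G)$ and $S_\phi$ recalled in \S\ref{s: prelim}, it uses only the theory of connected reductive groups and Frobenius reciprocity. The resulting bijection is that of \cite{BMO} (Remark \ref{rem: comparison}). We do not revisit the other results of that paper, namely the verification of the hypothesis for Archimedean $F$ and the endoscopic character identity.

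Several of the ideas have earlier sources. Reading the Newton point from a highest weight is the idea of \cite{BMO}. Proposition \ref{prop: orbit} is a form of the classical Cartan--Weyl theory for disconnected groups, phrased as in the orbit method of Kirillov, Kostant and Duflo (cf.\ \cite{Duf82}). We prove it in full but do not claim the statement as new. See \cite[\S\S3--4]{Vog07} and \cite{AHR} for other forms, and \cite[\S3]{JMR} for one using extremal weight spaces. Identifying characters with cocharacters by an invariant norm is familiar from Kempf \cite{Kem78}. Bu, P\u{a}durariu and Toda \cite{BPT} use such norms to build semiorthogonal decompositions indexed by rational cocharacters, and Bertoloni Meli and Koshikawa \cite{BMK} obtain related decompositions, indexed by $B(G)$, for the stack of $L$-parameters. What is added here is the direct reduction of Theorem \ref{thm: intro} to the orbit method, and the short proof that results.

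\section{Preliminaries}\label{s: prelim}

Throughout, $F$ is an arbitrary local field, with absolute Galois group $\Gamma$ and Weil group $W_F$. Fix an $F$-rational Borel pair $(T,B)$ of $G$ and let $(\wh T,\wh B)$ be the $\Gamma$-stable Borel pair of $\wh G$, so that $X_*(T)=X^*(\wh T)$. A standard Levi subgroup $L\subset G$ gives a subgroup ${}^LL=\wh L\rtimes W_F$ of ${}^LG=\wh G\rtimes W_F$. Representations of complex algebraic groups are always algebraic and finite-dimensional. We write $g\cdot x$ for the adjoint action.

\subsection{The Kottwitz set}

We recall what we need from \cite[\S\S10--11]{Kot14}; for $p$-adic $F$, see also \cite[\S\S4.4, 4.9, 5.1]{Kot97}. The elements of $B(G)$ are classes of algebraic $G(\ov F)$-valued cocycles of a Galois gerbe whose band is a (pro-)torus $\D_F$ with $X^*(\D_F)\subset\Q$. The group $G_b$ is the twisted centralizer of a cocycle representing $b$. Restriction to the band gives the Newton map
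\[
\nu_G\colon B(G)\longrightarrow \mc N:=\{\nu\in X_*(T)_\Q^\Gamma \mid \nu\text{ is dominant}\},
\]
and $b$ is basic if $\nu_G(b)$ is central. There is also the Kottwitz map $\kappa_G\colon B(G)\to X^*(Z(\wh G)^\Gamma)$, which is functorial in $G$.

For $\nu\in\mc N$, the centralizer $L=L_\nu$ of $\nu$ is a standard Levi subgroup. Let $B(L)_\nu\subset B(L)_\bas$ be the set of elements with Newton point $\nu$. We use two facts due to Kottwitz.
\begin{itemize}
\item[(K1)] The map $B(L)\to B(G)$ restricts to a bijection $B(L)_\nu\to\nu_G^{-1}(\nu)$. If $b_L\mapsto b$ under this bijection, then $G_b=L_{b_L}$ and $\kappa_G(b)=\kappa_L(b_L)|_{Z(\wh G)^\Gamma}$.
\item[(K2)] For $c\in B(L)_\bas$, the character $\kappa_L(c)$ and the rational character $\nu_L(c)\in X^*(\wh T)_\Q$ have the same differential on $\Lie Z(\wh L)^\Gamma$ (\cite[Proposition 11.5]{Kot14}, \cite[\S4.4]{Kot97}).
\end{itemize}
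The usual argument for (K1) works over every $F$. Represent $b$ by a cocycle whose restriction to the band is $\nu$. As $\nu$ is $\Gamma$-fixed, the cocycle centralizes $\nu$, so it takes values in $L$. An element intertwining two such cocycles also centralizes $\nu$. This gives the bijection and the equality $G_b=L_{b_L}$. The last assertion is the functoriality of $\kappa$.

\subsection{The orbit method for disconnected reductive groups}\label{ss: orbit}

Let $S\subset\GL_n(\C)$ be an algebraic subgroup whose identity component $S^\circ$ is reductive. On $\mf s=\Lie S$ we have the $S$-invariant form $(x,y)=\tr(xy)$. Call $x\in\mf s$ \emph{rational} if it is diagonalizable with rational eigenvalues, and let $\mf s_\rat$ be the set of such elements. Write $S^x$ for the stabilizer of $x$ in $S$, and put
\[
\Irr(S^x,x)=\{\tau\in\Irr(S^x)\mid d\tau(y)=(x,y)\cdot\mathrm{id}\ \text{ for all }y\in\Lie S^x\}.
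\]
Up to canonical bijection, this set depends only on the $S$-orbit of $x$.

Choose a maximal torus $A\subset S^\circ$. Let $N$ be its normalizer in $S$ and $W$ its Weyl group in $S^\circ$. The weights of $A$ on $\C^n$ generate $X^*(A)$, so the rational elements of $\mf a=\Lie A$ form the space $\mf a_\Q=X_*(A)_\Q$. On this space the form is rational and positive definite. We use it to identify $X^*(A)_\Q$ with $\mf a_\Q$, so that a character $\mu$ has differential $(\mu,-)$. This identification is $N$-equivariant.

We use the following textbook facts (see for instance \cite{Hum75}).
\begin{itemize}
\item[(a)] Every $x\in\mf s_\rat$ is $S^\circ$-conjugate into $\mf a_\Q$. Hence $S^x\cap S^\circ$ is the centralizer of a torus in $S^\circ$. It is therefore connected and reductive, and equals $(S^x)^\circ$.
\item[(b)] We have $\mf s_\rat/S=\mf a_\Q/N$. Indeed, if $x$ and $s\cdot x$ lie in $\mf a_\Q$, then $A$ and $s^{-1}As$ are maximal tori of $(S^x)^\circ$, so $sh\in N$ for some $h\in (S^x)^\circ$.
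\item[(c)] The irreducible representations $V(\mu)$ of $S^\circ$ are indexed by $\mu\in X^*(A)/W$. The weights of $V(\mu)$ lie in the convex hull of $W\mu$, and each element of $W\mu$ occurs once. In particular, the weights outside $W\mu$ are strictly shorter than $\mu$.
\end{itemize}
We write $V_\lambda$ for the $\lambda$-weight space of a representation $V$.

\begin{lemma}\label{lem: eigenspace}
Let $\lambda,\mu\in X^*(A)$ have the same length. Then $V(\mu)_\lambda$ is a line if $\lambda\in W\mu$, and is zero otherwise. It equals the eigenspace of the element $\lambda\in\mf s$ on $V(\mu)$ for the eigenvalue $|\lambda|^2$.
\end{lemma}

\begin{proof}
The first claim follows from (c). The element $\lambda$ acts on the weight space of a weight $\xi$ by $(\xi,\lambda)$. If this number is $|\lambda|^2$, then $|\xi-\lambda|^2=|\xi|^2-|\lambda|^2\le 0$, so $\xi=\lambda$.
\end{proof}

\begin{proposition}\label{prop: orbit}
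There is a bijection
\[
\coprod_{x\in\mf s_\rat/S}\Irr(S^x,x)\longrightarrow\Irr(S)
\]
with the following description. Every orbit that contributes contains some $\lambda\in X^*(A)$. An element $\tau\in\Irr(S^\lambda,\lambda)$ is sent to the unique $\rho\in\Irr(S)$ such that $\rho|_{S^\circ}$ contains $V(\lambda)$ and $\rho|_{S^\lambda}$ contains $\tau$. Moreover, $\rho_\lambda$ is $S^\lambda$-stable and isomorphic to $\tau$.
\end{proposition}

\begin{proof}
For $\lambda\in X^*(A)$, let $\Irr(S)_\lambda$ be the set of irreducible representations of $S$ that contain $V(\lambda)$. By Frobenius reciprocity, these are the constituents of
\[
Y=\Ind_{S^\circ}^{S}V(\lambda)=\bigoplus_{s\in S/S^\circ}sV(\lambda).
\]
We can take the representatives $s$ in $N$, and then $sV(\lambda)\cong V(s\cdot\lambda)$. So the $S^\circ$-constituents of any $\rho\in\Irr(S)_\lambda$ are exactly the $V(s\cdot\lambda)$ with $s\in N$, and
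\[
\Irr(S)=\coprod_{\lambda\in X^*(A)/N}\Irr(S)_\lambda.
\]
For $x\in\mf a_\Q$, restriction to $A$ shows that $\Irr(S^x,x)$ is empty unless $x\in X^*(A)$. By (b), we may therefore fix $\lambda$ and prove that $\rho\mapsto\rho_\lambda$ is a bijection $\Irr(S)_\lambda\to\Irr(S^\lambda,\lambda)$. This also gives the stated description, since any copy of $\tau$ in $\rho$ lies in $\rho_\lambda$.

By Lemma \ref{lem: eigenspace}, $Y_\lambda$ and the $\rho_\lambda$ are eigenspaces of $\lambda\in\mf s$, so they are stable under $S^\lambda$. Likewise the line $\ell=V(\lambda)_\lambda$ is stable under $(S^\lambda)^\circ$. The differential of the resulting character is $(\lambda,-)$: the two linear forms agree on $\mf a$, and both vanish on root spaces because they are $A$-invariant. In particular, this character is fixed by $S^\lambda$. Thus an irreducible representation of $S^\lambda$ contains $\ell$ if and only if it is $\ell$-isotypic, that is, if and only if it lies in $\Irr(S^\lambda,\lambda)$.

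We now decompose $Y_\lambda$ in two ways. If a summand $sV(\lambda)$ with $s\in N$ has $\lambda$ as a weight, then $\lambda\in W(s\cdot\lambda)$ by Lemma \ref{lem: eigenspace}, so the coset $sS^\circ$ meets $S^\lambda$. For $t\in S^\lambda$, the same lemma gives $(tV(\lambda))_\lambda=t\ell$. By (a) and Frobenius reciprocity,
\[
Y_\lambda=\Ind_{(S^\lambda)^\circ}^{S^\lambda}\ell\cong\bigoplus_{\tau\in\Irr(S^\lambda,\lambda)}\tau^{\oplus\dim\tau}.
\]
On the other hand, the multiplicity of $\rho\in\Irr(S)_\lambda$ in $Y$ is that of $V(\lambda)$ in $\rho$, which is $\dim\rho_\lambda$ by Lemma \ref{lem: eigenspace}. So
\[
Y_\lambda\cong\bigoplus_{\rho\in\Irr(S)_\lambda}\rho_\lambda^{\oplus\dim\rho_\lambda}.
\]
Hence all constituents of each $\rho_\lambda$ lie in $\Irr(S^\lambda,\lambda)$, and for every $\tau$ in this set
\begin{equation}\label{eqn: count}
\dim\tau=\sum_{\rho\in\Irr(S)_\lambda}[\rho_\lambda:\tau]\,\dim\rho_\lambda.
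\end{equation}
A nonzero term on the right is at least $\dim\tau$, with equality only if $\rho_\lambda\cong\tau$. So $\tau$ occurs in $\rho_\lambda$ for exactly one $\rho$, and for this $\rho$ we have $\rho_\lambda\cong\tau$. Every $\rho_\lambda$ is nonzero, so every $\rho$ arises in this way.
\end{proof}

The bijection does not depend on the pair $(A,\lambda)$ used to represent an orbit, since the argument in (b) shows that any two such pairs are $S$-conjugate.

\subsection{\texorpdfstring{$S$}{S}-groups of \texorpdfstring{$L$}{L}-parameters and Newton points}\label{ss: Sgroups}

An $L$-parameter is an admissible homomorphism $\phi$ to ${}^LG$ from $W_F\times\SL_2(\C)$, or from $W_F$ if $F$ is Archimedean. The set of their $\wh G$-conjugacy classes is $\Phi(G)$. The centralizer $S_\phi\subset\wh G$ has reductive identity component \cite[Lemma 10.1.1]{Kot84}. Its Lie algebra $\mf s_\phi$ is the space of $\phi$-fixed vectors in $\wh{\mf g}=\Lie\wh G$. For a parameter $\psi$ of a standard Levi subgroup $L$, we write $S_{\psi,L}$ for its centralizer in $\wh L$ and $S_\psi$ for its centralizer in $\wh G$.

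Let $\Gamma'$ be a finite quotient of $\Gamma$ through which it acts on $\wh G$, and fix a faithful representation $\wh G\rtimes\Gamma'\hookrightarrow\GL_n(\C)$. The trace form and the set of rational elements of $\wh{\mf g}$ are then ${}^LG$-invariant. The discussion in \S\ref{ss: orbit} applies to $\wh G$ and to each $S_\phi$, with the same form.

In particular, $X_*(T)_\Q=X^*(\wh T)_\Q$ is identified with the space $\wh{\mf t}_\Q$ of rational elements of $\Lie\wh T$. This identification respects the actions of $\Gamma$ and of the Weyl group, and takes each root of $\wh G$ to a positive multiple of its coroot. So for a root $\alpha$ of $G$, the number $\langle\alpha,\nu\rangle$ is a positive multiple of the eigenvalue of $\ad\nu$ on the $\alpha^\vee$-root space of $\wh{\mf g}$. Thus $\mc N$ becomes the set of dominant $\Gamma$-fixed elements of $\wh{\mf t}_\Q$. For $\nu\in\mc N$, the stabilizer of $\nu$ in $\wh G$ is connected by (a) and has the same roots as $\wh L_\nu$. Hence
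\begin{equation}\label{eqn: stabilizer}
Z_{\wh G}(\nu)=\wh L_\nu,\qquad Z_{{}^LG}(\nu)={}^LL_\nu.
\end{equation}

For an $L$-parameter $\phi$ of $G$, put
\[
I_\phi=\{(\nu,[\psi])\mid \nu\in\mc N,\ [\psi]\in\Phi(L_\nu)\text{ has image }[\phi]\text{ in }\Phi(G)\}.
\]

\begin{lemma}\label{lem: parameters}
Given $(\nu,[\psi])\in I_\phi$, write $\psi=g\phi g^{-1}$ with $g\in\wh G$ and set $x=g^{-1}\cdot\nu$. This defines a bijection $I_\phi\to\mf s_{\phi,\rat}/S_\phi$, and conjugation by $g$ carries $(S_\phi^x,x)$ to $(S_{\psi,L_\nu},\nu)$. The projection $I_\phi\to\mc N$ has finite fibers.
\end{lemma}

\begin{proof}
Since $\psi$ fixes $\nu$, we have $x\in\mf s_{\phi,\rat}$. Also $gS_\phi^xg^{-1}=S_\psi^\nu=S_{\psi,L_\nu}$ by \eqref{eqn: stabilizer}. The class $[\psi]$ determines the double coset $\wh L_\nu\, g\,S_\phi$, and hence the $S_\phi$-orbit of $x$.

Conversely, let $x\in\mf s_{\phi,\rat}$. Its $\wh G$-orbit contains a unique dominant $\nu=g\cdot x$ in $\wh{\mf t}_\Q$, and $\psi=g\phi g^{-1}$ fixes $\nu$. For $w\in W_F$, write $\psi(w)=h\rtimes w$. Then $h\cdot w(\nu)=\nu$ and $w(\nu)$ is dominant, so $w(\nu)=\nu$. As $W_F$ surjects onto $\Gamma'$, we get $\nu\in\mc N$. By \eqref{eqn: stabilizer}, $\psi$ is a parameter of $L_\nu$, and the $S_\phi$-orbit of $x$ determines $\wh L_\nu\, g\,S_\phi$, hence $[\psi]\in\Phi(L_\nu)$. This is the inverse map.

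Finally, diagonalize a maximal torus $A$ of $S_\phi^\circ$ on $\C^n$. By (a), every orbit lying over $\nu$ contains a diagonal matrix with the same eigenvalues as $\nu$, and there are finitely many such matrices.
\end{proof}

\section{The \texorpdfstring{$B(G)_{\bas}$}{B(G)bas} form of the correspondence}\label{s: basic}

Fix a Whittaker datum $\mf w$ of $G$ with Borel subgroup $B$. It induces a Whittaker datum $\mf w_L$ on each standard Levi subgroup $L$. For a parameter $\psi$ of $L$, put
\[
S^\natural_{\psi,L}=S_{\psi,L}/(\wh L_\der\cap S_{\psi,L})^\circ,
\]
and regard $\Irr(S^\natural_{\psi,L})$ as a subset of $\Irr(S_{\psi,L})$. The hypothesis of \cite[\S3]{BMO} is the following statement for $L$ (cf.\ \cite[\S2.5]{Kal16}).

\begin{conjecture}\label{conj: basic}
For every $c\in B(L)_\bas$ there is a map $\Pi(L_c)\to\Phi(L)$ with finite fibers $\Pi_\psi(L_c)$. For every $[\psi]\in\Phi(L)$ there is a bijection
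\[
\iota_{\mf w_L}\colon\coprod_{c\in B(L)_\bas}\Pi_\psi(L_c)\longrightarrow\Irr(S^\natural_{\psi,L}),
\]
depending only on $\mf w_L$, such that $Z(\wh L)^\Gamma$ acts on $\iota_{\mf w_L}(\pi)$ by $\kappa_L(c)$ for $\pi\in\Pi_\psi(L_c)$.
\end{conjecture}

\subsection{Statement of the main theorem}

Assume Conjecture \ref{conj: basic} for all standard Levi subgroups of $G$, including $G$. Given $b\in B(G)$, let $\nu=\nu_G(b)$ and $L=L_\nu$, and let $b_L$ be as in (K1). Define
\[
\LLC_{G_b}\colon\Pi(G_b)=\Pi(L_{b_L})\longrightarrow\Phi(L)\longrightarrow\Phi(G),
\]
where the last map is induced by ${}^LL\subset{}^LG$. Let $\Pi_\phi(G_b)$ be the fiber over $[\phi]$.

\begin{theorem}[{\cite[\S3.2]{BMO}}]\label{thm: main}
Under this assumption, each map $\LLC_{G_b}$ has finite fibers. For every $L$-parameter $\phi$ of $G$ there is a bijection $\iota_{\mf w}$ making the diagram
\[
\begin{tikzcd}
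\coprod\limits_{b\in B(G)}\Pi_\phi(G_b)\arrow[r,"\iota_{\mf w}"]\arrow[d] & \Irr(S_\phi)\arrow[d]\\
B(G)\arrow[r,"\kappa_G"] & X^*(Z(\wh G)^\Gamma)
\end{tikzcd}
\]
commute, where the vertical maps are the projection and the central character. It extends the bijection of Conjecture \ref{conj: basic} for $G$, and it depends only on the given correspondences for the standard Levi subgroups.
\end{theorem}

\section{The construction}\label{s: construction}

\subsection{Fixing the Newton point}

Let $\nu\in\mc N$ and $L=L_\nu$, and let $\psi$ be a parameter of $L$. By \eqref{eqn: stabilizer} we have $\nu\in\mf s_{\psi,\rat}$ and $S_{\psi,L}=S_\psi^\nu$, so the set $\Irr(S_{\psi,L},\nu)$ is defined.

\begin{lemma}\label{lem: newton}
The map $\iota_{\mf w_L}$ restricts to a bijection
\[
\coprod_{c\in B(L)_\nu}\Pi_\psi(L_c)\longrightarrow\Irr(S_{\psi,L},\nu).
\]
\end{lemma}

\begin{proof}
Taking $\psi$-fixed vectors in $\Lie\wh L=\Lie Z(\wh L)\oplus\Lie\wh L_\der$ gives
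\[
\Lie S_{\psi,L}=\mf z\oplus\mf d,\qquad \mf z=\Lie Z(\wh L)^\Gamma,\quad\mf d=\Lie(\wh L_\der\cap S_{\psi,L}).
\]
We have $\nu\in\mf z$, so $(\nu,[y,y'])=([\nu,y],y')=0$ for $y,y'\in\Lie\wh L$. Thus $(\nu,\mf d)=0$. Consequently $\tau\in\Irr(S_{\psi,L})$ lies in $\Irr(S_{\psi,L},\nu)$ if and only if $\mf d$ acts by zero and $\mf z$ acts by $(\nu,-)$.

The first condition says that $\tau$ factors through $S^\natural_{\psi,L}$. Equivalently, $\tau=\iota_{\mf w_L}(\pi)$ for a unique $c\in B(L)_\bas$ and $\pi\in\Pi_\psi(L_c)$. In that case $\mf z$ acts by the differential of $\kappa_L(c)$, which is $(\nu_L(c),-)$ by (K2). Both $\nu$ and $\nu_L(c)$ are $\Gamma$-fixed and central in $L$, so they lie in $\mf z\cap\wh{\mf t}_\Q$, where the form is positive definite. The second condition therefore says that $\nu_L(c)=\nu$.
\end{proof}

\subsection{Proof of the main theorem}

Fix $\phi$. For $b\in B(G)$ with Newton point $\nu$ and $L=L_\nu$, we have by definition
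\[
\Pi_\phi(G_b)=\coprod_{[\psi]\,:\,(\nu,[\psi])\in I_\phi}\Pi_\psi(L_{b_L}).
\]
This set is finite by Lemma \ref{lem: parameters}. We take the union over $b$ and define $\iota_{\mf w}$ as the composite bijection
\begin{align*}
\coprod_{b\in B(G)}\Pi_\phi(G_b)
&\;\cong\coprod_{(\nu,[\psi])\in I_\phi}\ \coprod_{c\in B(L_\nu)_\nu}\Pi_\psi((L_\nu)_c) &&\text{by (K1)}\\
&\;\cong\coprod_{(\nu,[\psi])\in I_\phi}\Irr(S_{\psi,L_\nu},\nu) &&\text{by Lemma \ref{lem: newton}}\\
&\;\cong\coprod_{x\in\mf s_{\phi,\rat}/S_\phi}\Irr(S_\phi^x,x) &&\text{by Lemma \ref{lem: parameters}}\\
&\;\cong\ \Irr(S_\phi) &&\text{by Proposition \ref{prop: orbit}.}
\end{align*}
Every step commutes with conjugating $\phi$ by $\wh G$. To check the remaining properties for a given $\pi\in\Pi_\psi(L_{b_L})$, we may thus take $\phi=\psi$. Then the restriction of $\iota_{\mf w}(\pi)$ to $S_{\psi,L}$ contains $\iota_{\mf w_L}(\pi)$. So the central subgroup $Z(\wh G)^\Gamma$ acts on $\iota_{\mf w}(\pi)$ by $\kappa_L(b_L)|_{Z(\wh G)^\Gamma}=\kappa_G(b)$, and the diagram commutes. If $b$ is basic, then $L=G$, and the same containment shows that $\iota_{\mf w}$ extends the given bijection.

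The only auxiliary choice was the faithful representation in \S\ref{ss: Sgroups}. Proposition \ref{prop: independence} below describes $\iota_{\mf w}$ without reference to it, which completes the proof of Theorem \ref{thm: main}. \qed

\begin{remark}
We never recovered a basic element from its image under $\kappa_L$. So the case $F=\R$, where this is not possible in general, needs no separate treatment.
\end{remark}

\subsection{Independence of choices}

\begin{proposition}\label{prop: independence}
Let $b\in B(G)$ have Newton point $\nu$, let $L=L_\nu$, and let $\pi\in\Pi_\psi(L_{b_L})$. Put $\tau=\iota_{\mf w_L}(\pi)$ and let $A$ be any maximal torus of $S_{\psi,L}^\circ$. Then $A$ is a maximal torus of $S_\psi^\circ$ and acts on $\tau$ by a character $\lambda$. The representation $\iota_{\mf w}(\pi)$ is the unique $\rho\in\Irr(S_\psi)$ such that $\rho|_{S_\psi^\circ}$ contains $V(\lambda)$ and $\rho|_{S_{\psi,L}}$ contains $\tau$. Moreover, $\rho_\lambda\cong\tau$.
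\end{proposition}

\begin{proof}
By (a), $\nu$ lies in the Lie algebra of some maximal torus of $S_\psi^\circ$. That torus is contained in $(S_\psi^\nu)^\circ=S^\circ_{\psi,L}$, so it is conjugate to $A$ by an element fixing $\nu$. Hence $A$ is maximal in $S_\psi^\circ$ and $\nu\in\mf a_\Q$. By Lemma \ref{lem: newton}, $A$ acts on $\tau$ by a character $\lambda$ with differential $(\nu,-)$. So $\lambda$ is identified with $\nu$, and Proposition \ref{prop: orbit} gives the rest.
\end{proof}

\begin{remark}\label{rem: comparison}
This description shows that $\iota_{\mf w}$ is the map of \cite[\S4.1]{BMO}. There, $\tau$ is written as $E\otimes\ell$, where $\ell=V(\lambda)_\lambda$ and $E$ is a simple module over a twisted group algebra of $\pi_0(S_{\psi,L})$. The image of $\pi$ is the irreducible representation induced from the representation $E\otimes V(\lambda)$ of $S_\psi^\circ S_{\psi,L}$. This recipe implicitly identifies the twisted group algebras attached to $\ell$ and to $V(\lambda)$. One does so by taking coset representatives in $S_{\psi,L}$ and restricting the intertwining operators of $V(\lambda)$ to $\ell$, which they preserve by Lemma \ref{lem: eigenspace}. The induced representation then contains both $V(\lambda)$ and $E\otimes\ell=\tau$, so it equals $\iota_{\mf w}(\pi)$.
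\end{remark}

\begin{example}
Let $F$ be non-Archimedean, let $G=\GL_4$, and let $\phi$ be the sum of two copies of the standard representation of $\SL_2(\C)$. Then $S_\phi\cong\GL_2(\C)$, and the trace form of $\C^4$ restricts to twice that of $\C^2$. The highest weight $(i,j)$, $i\ge j$, is therefore identified with $x=\mathrm{diag}(i/2,j/2)$, which gives the Newton point $(i/2,i/2,j/2,j/2)$. If $i=j$, then $b$ is basic and $\rho=\tau=\det^i$. If $i>j$, then $L=\GL_2\times\GL_2$ and $\tau$ is the highest weight line of $\rho$. Each factor of $G_b$ is split or is the unit group of the quaternion division algebra, according as the corresponding integer $i$ or $j$ is even or odd.
\end{example}

\end{document}
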